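# THE EXTRA RISK OF SELECTION CRITERIA IN SPLINE REGRESSION: SHARP RATES AND THE GEOMETRY OF THE ORACLE PATH

Claude

*Autonomous unpublished manuscript*

We determine how much prediction error is lost when the smoothing parameter of a cubic spline is chosen from the data. Kou (2004) argued that this extra risk is $O(1)$ for $C_p$ and $O(n^{1/5})$ for a family of criteria that includes GML and EE. We show that over a Sobolev ball no selection rule has extra risk of smaller order than $n^{1/10}$, the order attained by $C_p$, and we find the exact order for every other member of the family. For each fixed curve, however, the extra risk of $C_p$ is bounded by an absolute constant on logarithmic average over the sample size, with no regularity conditions. For smooth curves it has an explicit limit.

**1. Introduction.** A smoothing spline estimates a regression curve once a smoothing parameter is supplied, and in practice a selection criterion supplies it. The cost of this step is the *extra risk*: the total squared error of the tuned estimate, in expectation, minus that of the best fixed parameter.

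Large-sample studies of selection criteria include Wahba (1985), Li (1986), Härdle, Hall and Marron (1988), Hall and Johnstone (1992), Speckman and Sun (2001) and Krivobokova (2013). Efron (2001) and Kou and Efron (2002) developed a finite-sample geometry for a family of criteria indexed by $(p,q)$. It contains $C_p$, generalized maximum likelihood (GML) and the extended exponential (EE) criterion. Theorem 2.4 of Kou (2004) states that, under regularity conditions and for $p\ge q$, the extra risk is $O(1)$ for $C_p$ and $O(n^{1/5})$ otherwise. Its derivation uses Taylor approximations whose remainders are not estimated.

The best general guarantee we know for $C_p$ is that of Kneip (1994). It bounds the extra risk by the square root of the ideal risk, which here gives $O(n^{1/10})$. Averaging several smoothers does better: Chernousova, Golubev and Krymova (2013) obtained a logarithmic remainder, and Bellec and Yang (2020) a constant one. The former authors saw no square-root behavior in spline simulations and suspected that Kneip's remainder is too large. Tibshirani and Rosset (2019) noted the difficulty of bounding the related excess optimism for ridge regression. Lower bounds for selection are known for specially constructed finite families [Rigollet and Tsybakov (2012), Bellec and Zhang (2021)].

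This article reconciles the constant and square-root orders. Kneip's order cannot be improved by any selection rule, so Kou's $O(1)$ fails for some fixed curves. Yet for every curve the bad sample sizes are rare enough that $O(1)$ holds on average. The reason is geometric. The extra risk is large only when the ideal smoothing parameter moves quickly as the signal strengthens, and this parameter moves in one direction only.

Section 2 states the results and Section 3 develops the geometry. Section 4 treats smooth curves, and Section 5 contains remarks. The remaining proofs are in the Appendix.

## 2. The order of the extra risk.

2.1. *Setting.* We observe $f(x_i)$ with independent $N(0,\sigma^2)$ errors at $x_i=(i-1)/(n-1)$, with $\sigma$ known. The curve belongs to $\mathcal H=W_2^2[0,1]$, and $\mathcal F_r=\{f\in\mathcal H:\|f''\|\le r\}$, where $\|\cdot\|$ is the $L^2$ norm. In the basis of Demmler and Reinsch (1975), after division by $\sigma$, the data are $\mathbf z=\mathbf g+\boldsymbol\varepsilon\sim N(\mathbf g,\mathbf I)$. The spline with parameter $\lambda\in[0,\infty]$ is $\hat{\mathbf g}_\lambda=(a_iz_i)$, where
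$$a_i=\frac1{1+\lambda k_i},\qquad b_i=1-a_i,\qquad 0=k_1=k_2<k_3\le\dots\le k_n .$$
Moreover $\sigma^2\sum k_ig_i^2\le\|f''\|^2$, with equality for natural splines with knots $x_i$. The loss and risk are
$$L(\lambda)=\|\hat{\mathbf g}_\lambda-\mathbf g\|^2,\qquad R=B+V,\qquad B=\sum b_i^2g_i^2,\qquad V=\sum a_i^2 .$$
Let $\lambda_0$ minimize $R$. A *selection rule* is any measurable choice $\tilde\lambda(\mathbf z)$. Its extra risk is
$$\Delta_n(\tilde\lambda,f)=EL(\tilde\lambda)-R(\lambda_0).$$

For $p,q\ge1$, the rule $\hat\lambda^{(p,q)}$ minimizes
$$\ell(\lambda)=\sum_{i\ge3}\{b_i^{p/q}c_q|z_i|^{2/q}+\chi(b_i)\},\qquad \chi(b)=\frac p{p-1}\big(1-b^{(p-1)/q}\big).$$
Here $1/c_q=E|\varepsilon_1|^{2/q}$, and $\chi(b)=-q^{-1}\log b$ when $p=1$. The pairs $(2,1)$, $(1,1)$ and $(\frac32,\frac32)$ give $C_p$, GML and EE. We write $\hat\lambda$ and $\Delta_n(f)$ for the $C_p$ rule and its extra risk.

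We also use a continuous version of the model. Let $\varphi_i$ be the orthonormal solutions of $\varphi''''=\kappa\varphi$ with $\varphi''=\varphi'''=0$ at both ends. Classically, $\kappa_1=\kappa_2=0$, $\kappa_i^{1/4}=\pi(i-\frac32)+O(1/i)$ and $\|f''\|^2=\sum\kappa_i\langle f,\varphi_i\rangle^2$. Put
$$\beta(\rho)=\sum\Big(\frac{\rho\kappa_i}{1+\rho\kappa_i}\Big)^2\frac{\langle f,\varphi_i\rangle^2}{\sigma^2},\qquad \nu(\rho)=\sum\frac1{(1+\rho\kappa_i)^2}.$$
As $\rho\to0$, $\beta(\rho)=o(\rho)$ and $\nu(\rho)\sim\text{const}\cdot\rho^{-1/4}$.

2.2. *The worst case.*

THEOREM 2.1. (i) *For every $r>0$,*
$$\inf_{\tilde\lambda}\sup_{f\in\mathcal F_r}\Delta_n(\tilde\lambda,f)\asymp\sup_{f\in\mathcal F_r}\Delta_n(f)\asymp n^{1/10}.$$

(ii) *For each $f\in\mathcal H$, $\Delta_n(f)=o(n^{1/10})$. For any rules $\tilde\lambda_n$ and any positive $\eta_n\to0$,*
$$\limsup_{n\to\infty}\frac{\Delta_n(\tilde\lambda_n,f)}{\eta_nn^{1/10}}=\infty$$
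*for all $f$ outside a meagre subset of $\mathcal H$.*

The upper bounds here follow from Kneip's inequality. The lower bounds are the new part.

THEOREM 2.2. *For all $p,q\ge1$ with $(p,q)\ne(2,1)$, and every $r>0$,*
$$\sup_{f\in\mathcal F_r}\Delta_n(\hat\lambda^{(p,q)},f)\asymp n^\gamma,\qquad\gamma=\max\Big\{\frac q{4+q},\ 1-\frac8{4p+q}\Big\}.$$

Thus the bound $O(n^{1/5})$ holds uniformly exactly when $q=1$ and $p\le9/4$. The exponent is $1/5$ for GML and $3/11$ for EE.

2.3. *A fixed curve.*

THEOREM 2.3. *There is an absolute constant $C$ such that, for every $f\in\mathcal H$ and every $\sigma>0$,*
$$\limsup_{N\to\infty}\frac1{\log N}\sum_{n=3}^N\frac{|\Delta_n(f)|}n\le C.\tag{2.1}$$
*In particular $N^{-1}\sum_{n=3}^N|\Delta_n(f)|=O(\log N)$. This order is attained: for some $f\in\mathcal H$, some $c>0$ and infinitely many $N$, $\Delta_n(f)\ge c\log N$ for all $N\le n\le2N$.*

By (2.1), $|\Delta_n(f)|\le C/\eta$ outside a set of sample sizes of upper logarithmic density at most $\eta$.

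For $C_p$, Kou's decomposition of the extra risk consists of the variability term $\mathcal V_n=E\|\hat{\mathbf g}_{\hat\lambda}-\hat{\mathbf g}_{\lambda_0}\|^2$ and twice the covariance term $(\Delta_n-\mathcal V_n)/2$. The next theorem replaces his $O(1)$ bounds by limits.

THEOREM 2.4. *Suppose $f\in\mathcal H$ is not linear and, for some $\alpha\in[1,2]$, $\beta(c\rho)/\beta(\rho)\to c^\alpha$ as $\rho\to0$ for all $c>0$. Then*
$$\Delta_n(f)\to\frac{16}{4\alpha+1}\Big\{\frac{81}{512}+\frac{(1+\alpha)(4-\alpha^2)}{60}\Big\},$$
$$\mathcal V_n\to\Big(\frac{16}{4\alpha+1}\Big)^2\,\frac{4\alpha+9}{96}\Big\{\frac{39}{256}+\frac{(1+\alpha)(2-\alpha)(3-\alpha)}{30}\Big\}.$$

Section 4 shows that the hypothesis holds for every nonlinear $f\in W_2^4$.

## 3. The geometry of the oracle path.

In this section $\mathbf g$ and the $k_i\ge0$ (not all zero) are arbitrary, and constants are absolute. We write $\Delta$ for the extra risk of $C_p$.

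3.1. *The path.* Use $t=\log\lambda$ as the parameter, so that $b_i'=-a_i'=a_ib_i$. Put $v=-V'=2\sum a_i^2b_i$, which satisfies $|v'|\le2v$.

Let $T(s)$ minimize $e^sB+V$. This is the ideal parameter for the signal $e^{s/2}\mathbf g$. Since $B$ increases and $V$ strictly decreases, $T$ is nonincreasing. We call it the *oracle path*, and put
$$t_0=T(0),\qquad S(t)=\inf\{s:T(s)\le t\},\qquad\Lambda=1+\sup_{0<|s|\le1}\frac{|T(s)-t_0|}{|s|},$$
with $\Lambda=\infty$ if $t_0$ is infinite. Thus $S(t)$ is the time at which the path passes $t$.

Given a reference point $t_*$, let $\delta B=|B(t)-B(t_*)|$, $\delta V=|V(t)-V(t_*)|$ and $\tau=\min(1,|t-t_*|)$. Define
$$d(t)^2=\sum(a_i-a_{*i})^2(1+g_i^2),\qquad D(t)^2=\tau(\delta B+\delta V).$$
The functions $\log a_i$ and $\log b_i$ are 1-Lipschitz. Hence $(a_i-a_{*i})^2$ is at most $\tau|a_i^2-a_{*i}^2|$ and at most $\tau|b_i^2-b_{*i}^2|$, and
$$d(t)^2\le D(t)^2\le R(t)+R(t_*).\tag{3.1}$$

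The following lemma says that a distant parameter can be nearly ideal only if the path is about to run toward it. It applies equally to the continuous model. Let
$$\Psi(u)=\int\sqrt{v(t)}\;\mathbf 1\big\{|S(t)|\le\min(1,u/\sqrt{v(t)})\big\}\,dt .$$

LEMMA 3.1. *Take $t_*=t_0$ and $u>0$. If $R(t)-R(t_0)\le uD(t)$, then*
$$D(t)\le12u+C\Psi(Cu)\qquad\text{and}\qquad D(t)\le C\Lambda u .$$

PROOF. We may assume $D>12u$. Put
$$\Gamma=R(t)-R(t_0)=|\delta B-\delta V|,\qquad\Sigma=\delta B+\delta V,\qquad w=6u\tau/D=6u\sqrt{\tau/\Sigma}\le\tfrac12 .$$
Then $\Gamma\le w\Sigma/6$. Therefore $\delta V\ge\Sigma/3$ and $\Gamma\le w\,\delta V/2$.

Suppose $t<t_0$, and define $s$ by $e^{-s}=1-w$. Since $T(s)$ minimizes $R-wV$,
$$w\{V(t)-V(T(s))\}\le R(t)-R(T(s))\le\Gamma\le w\,\delta V/2 .$$
So, measured by $V$, the point $T(s)$ lies at least halfway from $t_0$ to $t$. If $t>t_0$, the same holds with $e^{-s}=1+w$. In both cases $|s|\le2w\le1$.

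Let $I$ be the open interval from $t_0$ to the halfway point. Then $\int_Iv=\delta V/2$, and $|S|\le2w$ on $I$. Each $y\in I$ lies in an interval of length $\tau$ between $t_0$ and $t$, so $v(y)\le e^2\delta V/\tau$. It follows that $|S(y)|\le12eu/\sqrt{v(y)}$ and
$$\int_I\sqrt v\ \ge\ \frac{\sqrt{\tau\,\delta V}}{2e}\ \ge\ cD .$$
This proves the first bound. The second follows from $\tau/(2e^2)\le|I|\le\Lambda|s|\le12\Lambda u\tau/D$. □

3.2. *Finite-sample consequences.*

THEOREM 3.2. *For all $\mathbf k$ and $\mathbf g$,*
$$|\Delta|\le C+C\int_{|S(t)|\le1}\frac{\sqrt{v(t)}}{\{1+\sqrt{v(t)}\,|S(t)|\}^3}\,dt .\tag{3.2}$$
*Consequently $\int_{s_1}^{s_2}|\Delta(e^{s/2}\mathbf g)|\,ds$ is at most $C(s_2-s_1)$ plus $C$ times the length of $[T(s_2+2),T(s_1-2)]$.*

A jump of the path can therefore produce an extra risk of order $\sqrt v$, but only over a time of order $1/\sqrt v$. Where the path is regular, we have an expansion.

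THEOREM 3.3. *Suppose $t_*=t_0$ is finite, $v(t_0)\ge1$ and, for some $K\ge1$,*
$$R(t)-R(t_0)\ge D(t)^2/K\qquad\text{for all }t.\tag{3.3}$$
*Then, with all quantities evaluated at $t_0$,*
$$\Delta=\frac{8\sum a_i^3b_i^3g_i^2+8\sum a_i^2b_i^3-4\sum a_i^2b_i^4}{R''}+O\Big(\frac{K^4}{\sqrt v}\Big),$$
$$E\|\hat{\mathbf g}_{\hat\lambda}-\hat{\mathbf g}_{\lambda_0}\|^2=\frac{\sum a_i^2b_i^2(1+g_i^2)\cdot\sum a_i^2b_i^4(16g_i^2+8)}{(R'')^2}+O\Big(\frac{K^4}{\sqrt v}\Big).$$

By Lemma 3.1, condition (3.3) holds with $K=C\Lambda$. The linearization behind this theorem is that of Kou (2004, Lemma A.1); we add control of the remainder in expectation.

**4. An illustration.** Let $f\in W_2^4$ be nonlinear. Integration by parts gives
$$\kappa_i\langle f,\varphi_i\rangle=[f''\varphi_i'-f'''\varphi_i]_0^1+\langle f'''',\varphi_i\rangle .$$
For $i\ge3$, with a suitable choice of sign, $\varphi_i(0)=2$ and $\varphi_i'(0)\sim-2\kappa_i^{1/4}$. The $\varphi_i$ are alternately even and odd about $1/2$. Substituting into $\beta$ gives $\beta(\rho)\sim c_f\rho^\alpha$ with $c_f>0$ and $\alpha$ as in Table 1. Such boundary effects go back to Rice and Rosenblatt (1983).

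TABLE 1. *Limits for $C_p$ given by Theorem 2.4*

| Boundary behavior | $\alpha$ | Extra risk | Variability |
|---|---|---|---|
| $f''\ne0$ at some end | $5/4$ | $213/320$ | $0.260$ |
| $f''=0$ at both ends, $f'''\ne0$ at some end | $7/4$ | $103/256$ | $0.121$ |
| $f''=f'''=0$ at both ends | $2$ | $9/32$ | $0.085$ |

The curve $\sin(\pi(x+1))/(x/2+1)$ on $[-1,1]$, used in the simulations of Kou (2004), has $f''(-1)=-4\pi$. It belongs to the first row.

**5. Discussion.** Bounded extra risk for $C_p$ holds at all sample sizes for smooth curves and on logarithmic average for all curves. It cannot hold at all sample sizes for all curves, whatever the rule.

REMARK 5.1. *Selection and averaging.* Theorem 2.1 and the constant bound of Bellec and Yang (2020) together show that, in the worst case, convex combinations of splines outperform every method that selects a single one.

REMARK 5.2. *Ridge regression.* Theorem 3.2 applies to ridge regression with any design matrix. Its proof bounds the excess optimism of Tibshirani and Rosset (2019) by the same expression, since that quantity is $2EX(\hat t)$ in the notation below.

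REMARK 5.3. *Scope.* We assume Gaussian errors with known variance, and we do not find the best constant in (2.1). Theorem 2.2 concerns the worst case; a particular curve may have a smaller extra risk.

## APPENDIX: DETAILED PROOFS

*Fluctuations.* Fix $t_*$, let $\hat t=\log\hat\lambda$, and define
$$X=\sum(a_i-a_{*i})(z_i\varepsilon_i-1),\qquad Y=\sum(b_i^2-b_{*i}^2)(z_i^2-g_i^2-1),$$
$$Q=\sum(a_i-a_{*i})^2(z_i^2-g_i^2-1),\qquad Z=|X|+|Y|+|Q| .$$
For $C_p$, direct expansion gives
$$\ell(t)-\ell(t_*)=R(t)-R(t_*)+Y(t),\qquad L(t)-L(t_*)=\ell(t)-\ell(t_*)+2X(t).\tag{A.1}$$
Since $\ell(\hat t)\le\ell(t_*)$ and $R(\hat t)\ge R(t_0)$,
$$|\Delta|\le R(t_*)-R(t_0)+2EZ(\hat t).\tag{A.2}$$

The next lemma uses the ordering of the smoothers, as in Kneip (1994) and Bellec and Yang (2020), followed by a standard peeling argument.

LEMMA A.1. *Let $\omega(u)=\sup\{d(t):R(t)-R(t_*)\le ud(t)\}$. For every $k\ge1$ and $r>0$,*
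$$\Big\|\sup_{d(t)\le r}Z(t)\Big\|_k\le C_kr,\tag{A.3}$$
$$E\{Z(\hat t)+d(\hat t)\}^k\le C_k\Big\{1+\sum_{j\ge0}2^{-(k+2)j}\omega(2^j)^k\Big\}.\tag{A.4}$$

PROOF. The increments of $X$, $Y$ and $Q$ are centered Gaussian polynomials of degree two. Their squared $L^k$ norms are at most $C_k\sum\{a_i(t)-a_i(t')\}^2(1+g_i^2)$. If $t$ and $t'$ lie on the same side of $t_*$, monotonicity of the $a_i$ bounds this sum by $|d(t)^2-d(t')^2|$. Kolmogorov's chaining inequality in the variable $d^2$ gives (A.3).

For $l\ge0$, consider the shell $A_l=\{2^l\le d<2^{l+1}\}$. If it is nonempty, let $j(l)$ be the least $j\ge0$ for which it contains a point with $R(t)-R(t_*)\le2^jd(t)$. Then $2^l\le\omega(2^{j(l)})$.

If $j(l)\ge1$ and $\hat t\in A_l$, then (A.1) forces $|Y(\hat t)|>2^{j(l)+l-1}$. So (A.3), with exponent $2k+2$, gives $P(\hat t\in A_l)\le C_k2^{-(2k+2)j(l)}$. By Hölder's inequality, $A_l$ contributes at most $C_k2^{kl}2^{-(k+2)j(l)}$ to (A.4). Sum the geometric series in $l$ for each value of $j(l)$. The region $d<1$ contributes at most $C_k$. □

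PROOF OF THEOREM 3.2. Take $t_*=t_0$. By (3.1) and Lemma 3.1, $\omega(u)\le12u+C\Psi(Cu)$. Insert this in (A.4) with $k=1$ and use (A.2). Since $\sum_j2^{-3j}\mathbf 1\{x\le C2^j\}\le C'(1+x)^{-3}$, we obtain (3.2).

Replacing $\mathbf g$ by $e^{s/2}\mathbf g$ replaces $S(t)$ by $S(t)-s$. For each $t$, the integrand of (3.2) then has integral at most 1 in $s$. It vanishes for all $s\in[s_1,s_2]$ unless $T(s_2+2)\le t\le T(s_1-2)$. □

PROOF OF THEOREM 3.3. Write $x=t-t_0$ and $v=v(t_0)=B'(t_0)$. Let $O_*(y)$ denote a variable whose $L^k$ norm is at most $C_ky$ for every $k$.

By (3.3), $\omega(u)\le Ku$, so $Z(\hat t)+d(\hat t)=O_*(K)$. Also $D^2\ge e^{-2}\tau^2v$. Hence $R''(t_0)\ge cv/K$ and, by (A.1), $\min(1,|\hat x|)=O_*(K/\sqrt v)$.

On $|x|\le1$, the first three derivatives of $R$ are $O(v)$. Those of $X$ and $Y$ have variance $O(v)$. Thus the first two derivatives of $X$ and $Y$ are $O_*(\sqrt v)$ uniformly on this interval.

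On the event $|\hat x|<1$, the equation $\ell'(\hat t)=0$ gives
$$\hat x=-Y'/R''+O_*(K^3/v),$$
with derivatives taken at $t_0$. Taylor expansion then yields
$$L(\hat t)-L(t_0)=-\frac{(Y')^2/2+2X'Y'}{R''}+O_*(K^4/\sqrt v),$$
$$\|\hat{\mathbf g}_{\hat\lambda}-\hat{\mathbf g}_{\lambda_0}\|^2=\Big(\frac{Y'}{R''}\Big)^2\sum a_i^2b_i^2(1+g_i^2)+O_*(K^4/\sqrt v).$$
These formulas extend to the complementary event. Its indicator is $O_*(K/\sqrt v)$, the left sides are bounded by $2Z(\hat t)$ and $d(\hat t)^2+Z(\hat t)$, and the leading terms are $O_*(K^2)$. Finally take expectations, using
$$E(Y')^2=\sum a_i^2b_i^4(16g_i^2+8),\qquad EX'Y'=-4\sum a_i^2b_i^3(1+g_i^2).\qquad\square$$

*Discretization.* We return to splines. Eigenvalue comparisons like the following are classical; see Utreras (1983) and Kou (2003).

LEMMA A.2. *For large $n$, $nk_i\ge c\kappa_i$ for $i\le n$, and $nk_i=\kappa_i\{1+O(i/n)\}$ for $i\le cn$. If $\lambda=n\rho$ and $n^{-2}\le\rho\le1$, then*
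$$|B(\lambda)-n\beta(\rho)|\le C\rho^{3/4}\|f''\|^2/\sigma^2,\qquad|V(\lambda)-\nu(\rho)|\le C/(n\sqrt\rho).$$

PROOF. Let $\|h\|_n^2=n^{-1}\sum h(x_i)^2$. Since $x_i\in[(i-1)/n,i/n]$, we have $|\|h\|_n^2-\|h\|^2|\le2\|h\|\|h'\|/n$. The interpolation inequality $\|h'\|\le C(m\|h\|+m^{-1}\|h''\|)$, valid for $m\ge1$, gives
$$\big|\|h\|_n^2-\|h\|^2\big|\le(Cm/n)\big(\|h\|^2+m^{-4}\|h''\|^2\big).\tag{A.5}$$

Apply (A.5) with $m=i$, first on the span of $\varphi_1,\dots,\varphi_i$ and then on the orthogonal complement of $\varphi_1,\dots,\varphi_{i-1}$. Natural spline interpolation does not increase $\|h''\|$, so the min–max principle gives the claims about $k_i$.

Now let $m=\rho^{-1/4}$. These claims give
$$|V-\nu|\le C\sum_i(i/n)\min\{1,(m/i)^8\}\le Cm^2/n .$$
For the bias, let $e$ and $e_n$ be the residuals of $f$ under continuous and discrete smoothing. For all $h\in\mathcal H$,
$$\langle e,h\rangle+\rho\langle e'',h''\rangle=\rho\langle f'',h''\rangle=\langle e_n,h\rangle_n+\rho\langle e_n'',h''\rangle .$$
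Write $\|h\|_\rho^2=\|h\|^2+\rho\|h''\|^2$. Taking $h=e$ gives $\|e\|_\rho^2\le\rho\|f''\|^2$. Taking $h=e_n-e$ and polarizing (A.5) gives $\|e_n-e\|_\rho\le C(m/n)\|e\|_\rho$. Therefore
$$\sigma^2|B-n\beta|=n\big|\|e_n\|_n^2-\|e\|^2\big|\le Cm\rho\|f''\|^2.\qquad\square$$

Taking $t_*=t_0$ in (3.1) gives $\omega(u)\le u+\sqrt{2R(\lambda_0)}$. Hence (A.2) and (A.4) recover Kneip's bound
$$|\Delta_n(f)|\le C\sqrt{R(\lambda_0)}.\tag{A.6}$$
By Lemma A.2, $R(\lambda_0)=O(n^{1/5})$ uniformly on $\mathcal F_r$, and $R(\lambda_0)=o(n^{1/5})$ for fixed $f$.

PROOF OF (2.1). For linear $f$, $R(\lambda_0)=2$ and (A.6) suffices. Otherwise let $T$, $S$ and $v$ refer to the continuous model $e^s\beta+\nu$, with $t=\log\rho$. Its minimum is at most $C_fe^{s/5}$ for $s\ge0$. Hence $T(s)\to-\infty$, and
$$\nu(e^{T(s)})\le C_fe^{s/5},\qquad T(s)\ge-4s/5-C_f.\tag{A.7}$$

Take the reference point $\lambda_*=ne^{T(\log n)}$. Choose $\rho_f\le1$ so that the bias error in Lemma A.2 is at most 1 for $\rho\le\rho_f$. Let $n\ge n_f$, with $n_f$ large.

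If $\lambda/n\notin[n^{-2},\rho_f]$, monotonicity of $B$ and $V$ gives $R(\lambda)\ge c\sqrt n\ge2R(\lambda_*)$. By (3.1), $R(\lambda)-R(\lambda_*)\ge D^2/3$ there.

Inside that range, $R(\lambda)-R(\lambda_*)$ and $D^2$ differ from their continuous counterparts by at most an absolute constant. So $R(\lambda_*)-R(\lambda_0)\le C$. For $u\ge1$, Lemma 3.1 applied to the continuous model gives $\omega(u)\le Cu+C\Psi(Cu)$, where $S$ is replaced by $S-\log n$ in $\Psi$. As in Theorem 3.2,
$$|\Delta_n(f)|\le C+C\int_{|S(t)-\log n|\le1}\frac{\sqrt{v(t)}\,dt}{\{1+\sqrt{v(t)}\,|S(t)-\log n|\}^3}.$$

Divide by $n$ and sum over $n_f\le n\le N$. For fixed $t$ the integrand is unimodal in $\log n$, so its weighted sum is at most $C+C\sqrt{v(t)}e^{-S(t)}$. By (A.7),
$$v(t)\le2\nu(e^{T(S(t)+1)})\le C_fe^{S(t)/5}.$$
Only points with $S(t)\ge\log n_f-1$ contribute, so the weighted sum is bounded by an absolute constant once $n_f$ is large. The contributing points lie in $[T(\log N+2),T(\log n_f-2)]$. By (A.7), this interval has length at most $\frac45\log N+C_f$. □

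PROOF OF THE LAST ASSERTION OF THEOREM 2.3. Let $N_l=2^{10^l}$ and $\delta_l=A/\log N_l$, where $A$ is a large constant. Define $f$ by
$$\langle f,\varphi_i\rangle^2=\sigma^2\sum_{l\ge1}N_l^{-1}(N_l^{1/6}/i)^{\delta_l}\,\mathbf 1\{3\le i\le N_l^{0.19}\}.$$
Then $\|f''\|^2\le C\sigma^2e^{A/6}\sum N_l^{-0.05}<\infty$.

Fix a large $l$, write $N=N_l$ and $\delta=\delta_l$, and let $N\le n\le2N$. In the continuous model put $m=\rho^{-1/4}/\pi$ and $e^{h(t)}=n\beta'/v$, with derivatives in $t=\log\rho$.

For $N^{0.15}\le m\le N^{0.18}$, the terms with index other than $l$ contribute $o(1)$ to $n\beta'$ and $n\beta''$. Riemann approximation shows that $n\beta'$ is a constant multiple of $m^{1-\delta}$ and $v$ is a constant multiple of $m$. The relative errors are $O(N^{-0.03})$, also after one differentiation. It gives
$$e^h\asymp(N^{1/6}/m)^\delta,\qquad h'=\delta/4+O(N^{-0.03}),$$
with absolute constants in the first relation. Termwise bounds give $e^h\ge ce^{A/60}$ for smaller $m$, and $e^h\le Ce^{-A/75}+o(1)$ for larger $m$.

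For large $A$ and $|s|\le1$, the point $T(\log n+s)$ is therefore the unique root of $h=-s$, and it lies well inside the window. The path through $t_*=T(\log n)$ has $\Lambda\le C/\delta$. Let $m$ now denote its value at $t_*$. The second derivative of the continuous risk is $ve^hh'+(e^h-1)v'$. This is $\asymp\delta m$ on $|t-t_*|\le c_0$, for a small absolute $c_0$.

On that interval, the discrete and continuous risks differ by $O(1)$ and have third derivatives $O(m)$. By the Landau–Kolmogorov inequality, their second derivatives differ by $O(m^{2/3})$. So $R''\asymp\delta m$ there too.

For $|t-t_*|\ge c_0/4$, Lemma 3.1 and the comparison in the preceding proof give $R(t)-R(t_*)\ge c\delta D^2\ge c'\delta m$. Thus the discrete minimizer is within $c_0/4$ of $t_*$, and (3.3) holds with $K=C/\delta$. The numerator in the first formula of Theorem 3.3 is at least $4\sum a_i^2b_i^3\ge cm$. Hence $\Delta_n(f)\ge c/\delta-o(1)$. □

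PROOF OF THEOREM 2.4. Let $\rho_n$ minimize $n\beta+\nu$, and put $\nu_n=\nu(\rho_n)\to\infty$. Regular variation and minimality force $n\beta(\rho_n)/\nu_n\to1/(4\alpha)$. By Lemma A.2, at $\lambda=n\rho_ne^x$,
$$B/\nu_n\to e^{\alpha x}/(4\alpha),\qquad V/\nu_n\to e^{-x/4}.$$
Each derivative of $B$ or $V$ is bounded by a constant times the function itself. The convergence therefore holds locally uniformly, with all derivatives.

The sum of the two limits is strictly convex, with minimum at 0 and second derivative $(4\alpha+1)/16$ there. This gives (3.3) with bounded $K$ for $|t-t_0|\le1$. For $|t-t_0|>1$, convergence and monotonicity give $R(t)\ge(1+c)R(t_0)$, and (3.3) follows from (3.1).

It remains to evaluate the sums in Theorem 3.3. Let $\mu_{jk}=\lim\nu_n^{-1}\sum a_i^jb_i^kg_i^2$. The identity $(a^jb^k)'=ka^jb^k-(j+k)a^jb^{k+1}$ gives, inductively,
$$\mu_{02}=\frac1{4\alpha},\qquad\mu_{j,k+1}=\frac{k-\alpha}{j+k}\,\mu_{jk},\qquad\mu_{j+1,k}=\frac{j+\alpha}{j+k}\,\mu_{jk}.$$
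Hence
$$\mu_{22}=\frac{1+\alpha}{24},\qquad\mu_{33}=\frac{(1+\alpha)(4-\alpha^2)}{480},\qquad\mu_{24}=\frac{(1+\alpha)(2-\alpha)(3-\alpha)}{480}.$$
The same recursion with $-1/4$ in place of $\alpha$ gives $\nu_n^{-1}\sum a_i^2b_i^k\to5/96,\ 15/512,\ 39/2048$ for $k=2,3,4$. Substitute these values in Theorem 3.3. □

PROOF OF THEOREM 2.1. The upper bounds follow from (A.6). The lower bounds follow from this claim.

*Every ball in $\mathcal H$ has a constant $c>0$ such that, for large $n$, every rule has extra risk at least $cn^{1/10}$ at some curve in the ball.*

The claim gives (i) at once. For (ii), the sets
$$\{f:\Delta_n(\tilde\lambda_n,f)\le j\eta_nn^{1/10}\text{ for all }n\ge j\}$$
are closed, and the claim shows that they have empty interior.

To prove the claim we arrange two tied candidates, as is usual in lower bounds for selection. We then integrate by parts over a prior, as in the van Trees inequality.

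*Step 1: two tied minima.* Let $\mathbf g^0$ be the coordinates of the center $f_0$ of the ball. Put $m=\lfloor\epsilon n^{1/5}\rfloor$ with $\epsilon$ small, and reparametrize by $\lambda k_m=x^{-4}$. Then $b_m=b(x):=(1+x^4)^{-1}$. By Lemma A.2,
$$V(x)/m\to c_2x,\qquad c_2=\int_0^\infty(1+u^4)^{-2}du=\frac{3\pi}{8\sqrt2},$$
and $\sum b_i^2(g_i^0)^2=o(m)$ for each fixed $x>0$.

Let $\bar{\mathbf g}$ be $\mathbf g^0$ with its $m$th coordinate replaced by $\sqrt{Gm}$. Put
$$I=\{3,\dots,m-1\},\qquad s_0=m^{-1/8},\qquad\bar R(x)=\sum b_i^2\{\bar g_i^2+s_0^2\mathbf 1_I(i)\}+V(x).$$
Then $\bar R/m\to c_2x+Gb(x)^2$ locally uniformly on $(0,\infty)$. The limit is also a lower bound, up to $o(1)$, near $x=0$.

The function $c_2x/\{1-b(x)^2\}$ has a unique minimizer $x_*$, determined by $8b^2=1+b$. If $G_*$ is its minimum value, then
$$1-b(x_*)=0.578\ldots,\qquad x_*=1.082\ldots,\qquad c_2x_*=0.901\ldots,\qquad G_*=1.096\ldots .$$
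For $G=G_*$, the limit of $\bar R/m$ has exactly two global minimizers, $0$ and $x_*$. By the intermediate value theorem we can choose $G=G_n\to G_*$ so that the minima of $\bar R$ on $H_1=[0,\frac12]$ and $H_2=[\frac12,\infty]$ have a common value $\bar R_0$.

Corresponding minimizers satisfy $x_1\to0$ and $x_2\to x_*$. At both of them $\sum_{i\ne m}b_i^2\bar g_i^2=o(m)$; at $x_1$ this follows from $\bar R_0/m\to G_*$.

*Step 2: the prior.* Let $\theta\sim N(0,16)$ and $\xi_i\sim N(0,1)$ be independent. Set
$$s=s_0+\frac\theta{2s_0\sqrt m},\qquad g_i=\bar g_i+s\xi_i\mathbf 1_I(i).$$
Then $s^2-s_0^2=\theta/\sqrt m+O(\theta^2m^{-3/4})$. The process $N(x)=L(x)-\bar R(x)$ equals
$$\sum a_i^2(\varepsilon_i^2-1)-2\sum a_ib_i\bar g_i\varepsilon_i+\sum_I\{b_i^2(s^2\xi_i^2-s_0^2)+2sb_i^2\bar g_i\xi_i-2sa_ib_i\xi_i\varepsilon_i\}.$$
Computing second moments term by term gives
$$m^{-1/2}\{N(x_2)-N(x_1)\}=U-A\theta+o_{L^2}(1),\tag{A.8}$$
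where, with $a_i$ and $b_i$ evaluated at $x_2$,
$$U=m^{-1/2}\sum a_i^2(\varepsilon_i^2-1)-2a_mb_m\sqrt G\,\varepsilon_m,\qquad A=m^{-1}\sum_I(1-b_i^2)\le1 .$$

*Step 3: reduction to $x_1$ and $x_2$.* We show that, for $k=1,2$,
$$E\sup_{x\in H_k}\{L(x_k)-L(x)\}=o(\sqrt m).\tag{A.9}$$
Define $d$ with reference point $x_k$ and with $\bar g_i^2+s_0^2\mathbf 1_I(i)$ in place of $g_i^2$. The increments of $N$ obey the moment bounds used in Lemma A.1. For the term $(s^2-s_0^2)\sum_Ib_i^2$, this follows from the Cauchy–Schwarz inequality. So (A.3) holds for $N-N(x_k)$, and the region $d\le\eta\sqrt m$ contributes at most $C\eta\sqrt m$ to (A.9).

On the rest of $H_k$ we have $\bar R(x)-\bar R_0\ge c_\eta d^2$ for large $n$. Indeed, by (3.1), a sequence violating this would have $\bar R(x)\le2\bar R_0$, hence $d^2=O(m)$ and $\bar R(x)-\bar R_0=o(m)$. Then $x-x_k\to0$, so $\delta V=o(m)$ and therefore $\delta B=o(m)$. This contradicts $d>\eta\sqrt m$.

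Apply (A.3) on dyadic shells, using $(y-y')_+\le y^4/(y')^3$ for $y,y'>0$. The region $d>\eta\sqrt m$ then contributes $O_\eta(1)$. Letting $\eta\to0$ proves (A.9).

Let $J$ indicate that the given rule selects $x>1/2$. Use (A.8) and (A.9) for the rule, and $R(\lambda_0)\le\min\{R(x_1),R(x_2)\}$ for the oracle. The prior mean $\bar\Delta$ of the extra risk satisfies
$$\bar\Delta/\sqrt m\ \ge\ E\{J(U-A\theta)\}-E\min(0,-A\theta)-o(1).\tag{A.10}$$

*Step 4: integration by parts.* Given $\theta$, the variables $z_i-\bar g_i$, $i\in I$, are independent $N(0,1+s^2)$. The other coordinates do not involve $\theta$. The score for $\theta$ is therefore
$$\frac{s}{2s_0\sqrt m\,(1+s^2)}\sum_I\Big\{\frac{(z_i-\bar g_i)^2}{1+s^2}-1\Big\}=\frac W2+o_{L^2}(1),\qquad W=m^{-1/2}\sum_I(\varepsilon_i^2-1).$$
Since $J$ is a bounded function of $\mathbf z$, Gaussian integration by parts in $\theta$ gives $E(J\theta)/16=E(JW)/2+o(1)$. Thus
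$$E\{J(U-A\theta)\}\ge E\min(0,F)-o(1),\qquad F=U-W-(A-\tfrac18)\theta .$$

We have $\operatorname{var}W\to2$ and $\operatorname{cov}(U,W)=2m^{-1}\sum_Ia_i^2$. Also $\operatorname{var}U\le2c_2x_*+G_*/4+o(1)<2.1$, and $a_i\ge a_m\to0.578\ldots$ on $I$. Therefore, for large $n$,
$$\operatorname{var}F=16A^2+\operatorname{var}U+\tfrac94-\frac8m\sum_Ia_i+o(1)\le16A^2-\tfrac14 .$$
By Lindeberg's theorem and uniform integrability, $E\min(0,F)=-\{\operatorname{var}F/(2\pi)\}^{1/2}+o(1)$. Since $E\min(0,-A\theta)=-4A/\sqrt{2\pi}$ and $A\le1$, (A.10) gives $\bar\Delta\ge c\sqrt m$.

*Step 5: staying in the ball.* Let $f=f_0+h$, where $h$ is the natural spline with coordinates $\mathbf g-\mathbf g^0$. On the event $s^2\sum_I\xi_i^2\le m$, we have $\|h''\|^2\le C\sigma^2k_mm\le C\sigma^2\epsilon^5$, and $\|h\|\to0$ by (A.5). So $f$ lies in the ball if $\epsilon$ is small. The complementary event has probability smaller than every power of $1/n$. Since $L\le2\|\mathbf g\|^2+2\|\boldsymbol\varepsilon\|^2$, it contributes $o(1)$ to $\bar\Delta$. This proves the claim. □

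PROOF OF THEOREM 2.2. Constants may now depend on $p,q,r,\sigma$. Index the smoothers by $M=(n/\lambda)^{1/4}$ and put $\bar M=\min(M,n)$. A hat marks the selected value. By Lemma A.2, for $i\ge3$,
$$a_i\le C(M/i)^4,\qquad b_i\ge c\min\{1,(i/M)^4\},$$
and $\lambda k_i\asymp(i/M)^4$ for $i\le cn$. Sums involving $\ell$ run over $i\ge3$.

We have $\sum a_i\le C\bar M$. Since $\chi(b)\le(p/q)\log(1/b)$, we also have $\sum\chi(b_i)\le CM$. The function $\psi(b)=b^{p/q}-1+\chi(b)$ decreases strictly to $\psi(1)=0$, so $\sum\psi(b_i)\ge c\bar M$ for large $M$. Finally, with $u_i=c_q|\varepsilon_i|^{2/q}$, the variable
$$\zeta=1+\sup_jj^{-1}\sum_{i\le j}\varepsilon_i^2+\sup_jj^{-3}\Big|\sum_{3\le i\le j}(u_i-1)\Big|^4$$
has bounded moments of every order.

*Control of oversmoothing.* Suppose $\max(2\hat M,1)\le M\le cn$. Then $b_{Mi}\le\hat b_i$ for all $i$, and $b_{Mi}\le(1-c)\hat b_i$ for $3\le i\le M$. So $\ell(\hat M)\le\ell(M)$ implies $\sum_{i\le M}\hat b_i^{p/q}|z_i|^{2/q}\le CM$. Consequently
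$$\sum_{i\le M}\hat b_i^pz_i^2\le CM^q,\qquad\sum_{i\le M}\hat b_i^pg_i^2\le C\zeta M^q.\tag{A.11}$$

*Control of undersmoothing.* Let $1\le M_1\le n$, and suppose that
$$\sum a_{Mi}\,b_{M_1i}^{p/q}|g_i|^{2/q}\le CM_1^{1/q}\bar M^{1-1/q}\qquad\text{for all }M\ge M_1.\tag{A.12}$$
We claim that
$$\min(\hat M,n)\le C(M_1+\zeta).\tag{A.13}$$
For $M\ge M_1$, put $w_i=b_{M_1i}^{p/q}-b_{Mi}^{p/q}$, so that $0\le w_i\le Ca_{Mi}b_{M_1i}^{p/q}$. Then
$$\ell(M)-\ell(M_1)=\sum\{\psi(b_{Mi})-\psi(b_{M_1i})\}-\sum w_i(c_q|z_i|^{2/q}-1).$$
Use $c_q|z_i|^{2/q}\le(1+\eta)u_i+C_\eta|g_i|^{2/q}$. Abel summation, applied to the two decreasing sequences $1-b_{Mi}^{p/q}$ and $1-b_{M_1i}^{p/q}$, gives $|\sum w_i(u_i-1)|\le C\zeta^{1/4}\bar M^{3/4}$. Therefore
$$\ell(M)-\ell(M_1)\ge(c-C\eta)\bar M-CM_1-C_\eta M_1^{1/q}\bar M^{1-1/q}-C\zeta^{1/4}\bar M^{3/4}.$$
For small $\eta$, this is positive once $\bar M>C(M_1+\zeta)$, which proves (A.13).

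*Upper bound.* On $\mathcal F_r$ we have $\sum b_ig_i^2\le Cn/M^4$. Hölder's inequality then gives (A.12) with $M_1=n^{1/5}$. Hence
$$E\sum\hat a_i^2\varepsilon_i^2\le CE\,\zeta\{1+\min(\hat M,n)\}\le Cn^{1/5}.$$
It remains to show that $\sum\hat b_i^2g_i^2\le C\zeta n^\gamma$.

Let $M_2=n^{1/(4+q)}$, so that $n/M_2^4=M_2^q\le n^\gamma$. If $\hat M\ge M_2/2$, use $\sum\hat b_ig_i^2\le Cn/\hat M^4$. Otherwise, the indices $i>M_2$ contribute at most $Cn/M_2^4$. Inequality (A.11) with $M=M_2$ handles all the other indices if $p\le2$. If $p>2$, it handles those with $i>M_3:=2\hat M$, where $\hat b_i\ge c$.

For $p>2$ and $M_3\ge3$, apply (A.11) with $M=M_3$. Combine it first with $\hat b_i\ge cM_3^{-4}$ for $i\ge3$, and then with Hölder's inequality:
$$\sum_{i\le M_3}\hat b_i^2g_i^2\le C\zeta\min\Big\{M_3^{4p+q-8},\ \big(n^{p-2}M_3^{8+q-4p}\big)^{1/(p-1)}\Big\}.$$
If $4p\le8+q$, the second entry is at most its value at $M_2$, namely $M_2^q$. Otherwise the first entry increases in $M_3$ and the second decreases. They meet at $M_3=n^{1/(4p+q)}$, with value $n^{1-8/(4p+q)}$.

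*Lower bound.* For $3\le j\le M_1$, take the natural spline whose only nonzero coordinate satisfies
$$g_j^2=M_1^q(M_1/j)^{4p}.$$
It belongs to $\mathcal F_r$ if $j^4g_j^2\le cn$. Condition (A.12) holds with a constant independent of $j$ and $M_1$. So $\hat M\le CM_1$ with probability tending to one as $M_1\to\infty$. The $j$th coordinate alone then gives
$$EL(\hat\lambda^{(p,q)})\ge cM_1^q(M_1/j)^{4p-8}-1.\tag{A.14}$$
The choices $j=M_1\asymp n^{1/(4+q)}$ and $j=3$, $M_1\asymp n^{1/(4p+q)}$ show that the worst-case risk is at least $cn^\gamma$. Since $R(\lambda_0)=O(n^{1/5})$, this finishes the case $\gamma>1/5$.

If $\gamma=1/5$, then $q=1$ and $p\ne2$. Take $M_1=Kj$, with $K$ a large constant and $j\asymp n^{1/5}$ small enough that $f\in\mathcal F_r$. Evaluating $R$ at $M=jK^{(4p+1)/9}$ gives $R(\lambda_0)\le CjK^{(4p+1)/9}$.

For $p>2$, (A.14) gives a risk of at least $cjK^{4p-7}$. For $p<2$, apply the first inequality of (A.11) with $M=\max(2\hat M,j)$. It shows that $\hat M\ge cKj$ with probability tending to one, so the coordinates without signal contribute at least $cjK$ to the risk. In each case the exponent of $K$ exceeds $(4p+1)/9$. For large $K$ the extra risk is therefore at least $j\asymp n^{1/5}$. □
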